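# An electro-optic modulator that generates every amplitude and phase modulation state exactly and at the least possible depth

Claude

*Autonomous unpublished manuscript*

## Abstract

The universally tunable modulator of Cusack *et al.* produces any combination of amplitude and phase modulation, but only to first order in the modulation depth. We remove this restriction. Every state of a carrier and two sidebands that is allowed by passivity is generated exactly, with no other spectral lines, by one electro-optic rotating wave plate between static polarisation optics. The depth required is given by an explicit formula, and no memoryless modulator can produce the same state with less, whatever its layout or drive waveforms. The states available at a given depth are determined in modulation sphere coordinates. For $d$ pairs of sidebands and a single-tone drive, we show that a pure frequency shift is the most expensive state and that its cost is asymptotically $d$ radians. Finally, finitely many ordinary crystals can never be exact, but their error can be made exponentially small in their number. The study is theoretical.

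## I. Introduction

Optical locking schemes and single-sideband systems call for amplitude modulation (AM) and phase modulation (PM) with independently chosen strengths and phases. Cusack *et al.* [1] obtained these from two crossed, separately driven crystals, called a *universally tunable modulator* (UTM). The device has since been applied to the control of detuned cavities [2]. Its universality holds only for small signals, since each crystal generates an infinite series of Bessel sidebands. Moreover, the UTM shares a limit with the dual-drive and nested Mach-Zehnder modulators: every optical path crosses one phase shifter, so a first sideband carries at most $\max J_1^2\approx34\%$ of the input power.

Several techniques reach large signals. Serrodyne modulation [3] and cascades of phase modulators and dispersive elements [4] use broadband drives and approximate their targets. Coupled resonators shift frequency efficiently at a fixed spacing [5]. The closest earlier work is the electro-optic *rotating wave plate* of Buhrer, Baird and Conwell [6], developed further in [7], which shifts circularly polarised light by one drive frequency with no harmonics. To our knowledge, none of this work determines the least modulation depth with which a given state can be produced.

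Our main result answers that question for every combination of carrier, AM and PM. We give a lower bound on the depth of any memoryless modulator, and prove that a suitably biased rotating wave plate attains it, state by state. We then find the worst-case depth for any number of sidebands, and examine how closely ordinary crystals can approach these outputs.

Some of the tools are borrowed. The factorisation of polynomial Jones vectors is that of birefringent network synthesis [8] and quantum signal processing [9]. The lower bound is a speed-limit argument in the manner of Mandelstam and Tamm [10], and the construction for many sidebands uses Feynman's clock [11]. A different geometric bound, on the absorption of tunable devices, appears in [12].

Section II gives the model, the main result and its modulation sphere form. Section III describes a layout and the two extensions, and Section IV summarises. The proofs are in the Appendices.

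## II. Theoretical Model

### A. Overview

A normalised Jones vector is a point on the unit sphere in four real dimensions. An analyser keeps two of these dimensions, so the output field is the shadow of that point on a plane.

A carrier with two sidebands traces an ellipse in this plane once per drive period. A rotating wave plate moves the Jones vector uniformly around a circle on the sphere, and the angular radius of the circle is the modulation depth.

We will show that every ellipse in the unit disc is the shadow of such a circle. The circle can be chosen so that two of its opposite points are as close together as their shadows permit. Any other modulator must separate its own Jones vectors by at least as much at those two instants, and so needs at least the same depth.

### B. Modulators and Their Depth

Let $\theta=\omega_mt$ and $z=e^{i\theta}$. Following [1], we normalise to the input field, discard a constant optical phase, and write a modulation state as

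$$E(\theta)=c+\Re\{\tilde Az\}+i\,\Re\{\tilde Pz\},\qquad c\ge0. \tag{1}$$

Here $\tilde A$ and $\tilde P$ are the AM and PM phasors, with moduli $A$ and $P$. We require Eq. (1) to be the entire output.

By a *modulator* we mean a device with finitely many optical modes (paths or polarisations) whose amplitudes obey

$$\partial_s\psi=i\,[H_0(s)+H(s,\theta)]\,\psi,\qquad \psi(0)=u,\qquad E=\langle v,\psi(\ell)\rangle . \tag{2}$$

The coordinate $s$ runs along the device, and the unit vectors $u$ and $v$ are the input and output modes. The Hermitian matrix $H_0$ describes wave plates, splitters and DC biases, and the Hermitian matrix $H$ describes the RF drive. Static loss is included as coupling to unobserved modes. The model is memoryless, so it excludes filters and cavities. Every output satisfies $|E(\theta)|\le1$, and we call a waveform with this property *passive*.

The *depth* of a modulator is its accumulated peak electro-optic phase,

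$$\Gamma=\int_0^\ell\max_\theta\|H(s,\theta)\|\,ds, \tag{3}$$

where $\|\cdot\|$ is the operator norm. For one phase modulator this is the usual modulation depth. The two UTM crystals act on orthogonal polarisations, so we count them as one section with $\Gamma=\max(\delta_1,\delta_2)$, where $\delta_{1,2}$ are their individual depths. A drive is *single-tone* if $H=K(s)z+K(s)^\dagger z^{-1}$.

### C. Transfer Function and Least Depth

Let $X,Y,Z$ be the Pauli matrices in the basis of circular polarisations. A rotating wave plate of depth $\gamma$ has the Jones matrix

$$R_\gamma(\theta)=e^{i\gamma(X\cos\theta+Y\sin\theta)}=\begin{pmatrix}\cos\gamma& iz^{-1}\sin\gamma\\ iz\sin\gamma&\cos\gamma\end{pmatrix}. \tag{4}$$

For points $a,b$ of the closed unit disc, define $D(a,b)\in[0,\pi]$ by

$$\cos D(a,b)=\Re\{a^*b\}+\sqrt{(1-|a|^2)(1-|b|^2)} . \tag{5}$$

This is their distance after both are lifted vertically to the unit hemisphere.

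**Result 1.** *Let $E$ be any passive state of the form (1), and set*

$$\gamma_*=\tfrac12\max_\theta D\big(E(\theta),E(\theta+\pi)\big)\le\frac\pi2. \tag{6}$$

*(a) Every modulator that produces $E$, with any number of modes and any drive waveforms, has $\Gamma\ge\gamma_*$.*

*(b) There are polarisation states $u,v$ such that $\langle v,R_{\gamma_*}(\theta)u\rangle=E(\theta)$ for all $\theta$.*

(The proof is in Appendix A. It constructs $u$ and $v$, and also covers several output ports.)

Passivity is therefore the only restriction on a modulation state. Neither predistorted drives nor larger interferometers can improve on one crystal driven by a pure tone.

### D. Modulation Sphere Formulation

The coordinates introduced in [1] are

$$M_0=P^2+A^2,\qquad M_1=P^2-A^2,\qquad M_2+iM_3=2\tilde P\tilde A^*.$$

In these coordinates, $\gamma_*$ is the smallest $\gamma\in[0,\pi/2]$ for which

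$$\boxed{\,M_0+\sqrt{(M_1-c^2\tan^2\gamma)^2+M_2^2}\;\le\;2\sin^2\gamma-c^2\tan^2\gamma\,} \tag{7}$$

with $c\tan\gamma$ read as zero when $c=0$. (The derivation is in Appendix B.)

For a carrier $c$ and a depth $\Gamma$ with $\cos^2\Gamma\ge c$, the states reachable by *all* modulators of depth at most $\Gamma$ are exactly those satisfying Eq. (7) at $\gamma=\Gamma$. This body is the large-signal counterpart of the modulation ellipsoid of [1]. Its section by $M_3=0$ is an ellipse with foci at the origin and at $M_1=c^2\tan^2\Gamma$.

Table I lists the principal operating points. The UTM column follows from the transfer function in [1], which inverts to $\tilde\delta_{1,2}=\tilde P/c\pm\tilde A/c'$ with $c'=\sqrt{1-c^2}$.

**Table I.** Least depths. The last two columns are small-signal values for $0<c<1$.

| State | Passive range | Exact $\gamma_*$ | Limit of $\gamma_*$ | UTM depth |
|---|---|---|---|---|
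| Pure PM | $c^2+P^2\le1$ | $\arcsin P$ | $P$ | $P/c$ |
| Pure AM | $c+A\le1$ | $\frac12[\arcsin(c+A)-\arcsin(c-A)]$ | $A/c'$ | $A/c'$ |
| Single sideband, $\tilde A=\pm i\tilde P$ | $c+A\le1$ | as for pure AM | $A/c'$ | $A/(cc')$ |
| Correlated, $\tilde A=\pm\tilde P$ | $(c+A)^2+A^2\le1$ | least solution of Eq. (7) | $A\sqrt{1+1/c'^2}$ | $A(1/c+1/c')$ |

Even for small signals, the UTM is optimal only in the second row. For PM and single-sideband states its depth exceeds the optimum by the factor $1/c$.

The settings for the first three rows are simple. The choice $u=(\cos\beta_1,-i\sin\beta_1)$ and $v=(\cos\beta_2,i\sin\beta_2)$ gives

$$E=\cos\gamma\cos(\beta_1+\beta_2)+\sin\gamma\,\big(z\cos\beta_1\sin\beta_2+z^{-1}\sin\beta_1\cos\beta_2\big).$$

Put $\beta=\frac12[\arccos(c-A)+\arccos(c+A)]$ and $\gamma=\gamma_*$. Then $(\beta_1,\beta_2)=(0,\beta)$ gives a single sideband and $(\beta/2,\beta/2)$ gives pure AM. For example, undistorted full AM, $E=(1+\cos\theta)/2$, needs depth $\pi/4$. Pure PM results from $v=Xu$, where $\langle u,Zu\rangle=0$ and $\cos\gamma_*\langle u,Xu\rangle=c$.

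## III. Realisation and Extensions

### A. Layout

For light travelling along a threefold axis, such as the optic axis of lithium niobate, two transverse electric fields generate $X$ and $Y$ with equal strength [6,7]. Place three sections of such a crystal between circular polarisers. DC voltages on the first section convert circular light into any $u$, and those on the third select any $v$, in each case up to a constant phase. Quadrature RF drives on the middle section give Eq. (4). Thus every state in Result 1 is selected electrically, including the carrier level.

Exactness assumes ideal optics and negligible transit time. An error $\Delta H$ in the generator changes $E$ by at most $\int\|\Delta H\|\,ds$. A smaller depth need not mean a smaller voltage, because this geometry uses the coefficient $r_{22}$, which is weaker than $r_{33}$.

### B. More Sidebands

Say that a waveform has *degree* $d$ if it contains only the lines $z^n$ with $|n|\le d$. To state the cost of such waveforms we need an auxiliary problem. Consider real amplitudes $p_0,\dots,p_d$ obeying

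$$\dot p=\Omega(s)p,\qquad \Omega_{n,n-1}=-\Omega_{n-1,n}=g_n(s),\qquad\|\Omega\|\le1, \tag{8}$$

where all other entries of $\Omega$ vanish. Let $T_d$ be the least time in which a unit amplitude can be moved from site $0$ to site $d$. The minimum is attained, by Filippov's theorem, since the control set is compact and convex. Related transfer problems are studied in [13].

**Result 2.** *Every passive waveform of degree $d$ is produced exactly by a single-tone modulator with $2(d+1)$ modes and depth at most $T_d$. Conversely, every single-tone modulator that produces $E=z^d$ has depth at least $T_d$, even if lossless frequency-selective elements are inserted between its sections.*

(The proof is in Appendix C.)

Hence $T_d$ is the exact worst-case depth, and a pure frequency shift is a worst case. Clearly $T_1=\pi/2$. For $d=2$ the constraint is $g_1^2+g_2^2\le1$, and the least transfer time is known to be $T_2=\sqrt3\,\pi/2$ [14]. Appendix D shows that

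$$d\le T_d\le d+O(d^{1/3}),$$

so the cost tends to one radian per harmonic. If only one beam is available, $d$ rotating wave plates in series still produce every such waveform, with depth at most $\pi d/2$.

### C. Ordinary Crystals

An *ordinary crystal* has one RF input and the Jones matrix $e^{i\cos(\theta+\phi)B}$, with $B$ a fixed Hermitian matrix. The UTM and sinusoidally driven Mach-Zehnder modulators consist of such elements. Interleaving them in quadrature is a known way to approximate a rotating wave plate [15].

**Result 3.** *(a) A modulator made of finitely many ordinary crystals, separated by static optics, cannot produce a nonconstant waveform of finite degree.*

*(b) There is an absolute constant $C$ with the following property. For $d\ge1$ and $0<\varepsilon<1$, every passive waveform of degree $d$ is produced with uniform error at most $\varepsilon$ by a single beam crossing static wave plates and at most $Cd\log(2d/\varepsilon)$ crystals. Each crystal is $e^{i\pi Z\cos\theta/12}$ or $e^{i\pi Z\sin\theta/12}$.*

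(The proof is in Appendix E.)

The total power in unwanted lines is then at most $\varepsilon^2$. This is an asymptotic statement: the constants are large, and the stack does not have optimal depth.

## IV. Conclusion

The small-signal universality of the UTM extends to an exact and optimal statement. Every passive combination of carrier, AM and PM is available from one rotating wave plate, at the least depth that any memoryless modulator can achieve. Equations (6) and (7) give that depth. For $d$ sideband pairs and a single tone, the worst-case depth is exactly $T_d$. The optimum for an individual waveform of higher degree, and the least number of ordinary crystals for a given error, are not determined here.

## Appendices

We regard $\mathbb C^m$ as a real Euclidean space with inner product $\Re\langle\cdot,\cdot\rangle$, and write $\boldsymbol\Sigma=(X,Y,Z)$. We use the Fejér–Riesz theorem: a nonnegative trigonometric polynomial of degree at most $m$ equals $\kappa^2\prod_{j=1}^m|1-q_jz|^2$ for some $\kappa\ge0$ and $|q_j|\le1$.

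### A. Derivation of the Least Depth

*Lower bound.* Remove $H_0$ from Eq. (2) by a $\theta$-independent unitary change of frame. The vector $\psi$ then starts at $u$ and moves on the unit sphere with speed at most $\|H\|$. For each $\theta$ it ends within an angle $\Gamma$ of $u$. The final vectors $\psi=\psi(\theta)$ and $\psi'=\psi(\theta+\pi)$ are therefore at most $2\Gamma$ apart.

Let their output components be $E$ and $E'$. The Cauchy–Schwarz inequality, applied to the remaining components, gives

$$\Re\langle\psi,\psi'\rangle\le\Re\{E^*E'\}+\sqrt{(1-|E|^2)(1-|E'|^2)} . \tag{A1}$$

Thus $D(E,E')\le2\Gamma$ for every $\theta$, which proves (a).

*The rejected field.* The function $1-|E|^2$ is a nonnegative trigonometric polynomial of degree at most two. By Fejér–Riesz, and since $|1-p^*z|=|1-pz^{-1}|$, it equals $|F|^2$ with

$$F=\kappa\,(1-pz^{-1})(1-qz),\qquad|p|,|q|\le1 .$$

Multiplying out,

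$$F(\theta)F(\theta+\pi)^*=\kappa^2\big[1-|p|^2+2i\Im\{p^*z\}\big]\big[1-|q|^2-2i\Im\{qz\}\big].$$

We claim that this product is real and nonnegative at some $\theta_*$. If $\kappa=0$, $|p|=1$ or $|q|=1$, then $F$ has a zero, which serves as $\theta_*$. Otherwise both brackets have positive real part. The sum of their principal arguments is continuous and changes sign under $\theta\to\theta+\pi$, so it vanishes somewhere.

Consequently the unit vector $\psi=(E,F)$ gives equality in Eq. (A1) at $\theta_*$.

*The circle.* Write $\psi=\psi_0+\psi_c\cos\theta+\psi_s\sin\theta$. The first and second harmonics of $|\psi|^2=1$ vanish. This makes $\psi_0,\psi_c,\psi_s$ mutually orthogonal in the real sense, with $|\psi_c|=|\psi_s|$. Hence

$$\psi=e_0\cos\gamma+(e_1\cos\theta+e_2\sin\theta)\sin\gamma \tag{A2}$$

for some $\gamma\in[0,\pi/2]$ and real-orthonormal vectors $e_0,e_1,e_2$.

It follows that $\Re\langle\psi(\theta),\psi(\theta+\pi)\rangle=\cos2\gamma$ for all $\theta$. By Eq. (A1), $D(E(\theta),E(\theta+\pi))\le2\gamma$ everywhere, with equality at $\theta_*$. Therefore $\gamma=\gamma_*$.

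*The settings.* The map $\mathbf n\mapsto i(\mathbf n\cdot\boldsymbol\Sigma)e_0$ is an isometry from $\mathbb R^3$ onto the real orthogonal complement of $e_0$ in $\mathbb C^2$. So $e_j=i(\mathbf n_j\cdot\boldsymbol\Sigma)e_0$ for $j=1,2$, with $\mathbf n_1,\mathbf n_2$ orthonormal.

Choose $V\in SU(2)$ with $VXV^\dagger=\mathbf n_1\cdot\boldsymbol\Sigma$ and $VYV^\dagger=\mathbf n_2\cdot\boldsymbol\Sigma$. Equation (A2) becomes $\psi=VR_{\gamma_*}V^\dagger e_0$. Taking $u=V^\dagger e_0$ and $v=V^\dagger(1,0)^T$ proves (b).

*Several ports.* Suppose $E$ takes values in $\mathbb C^k$, has three lines, and satisfies $|E|\le1$. With inner products in Eq. (5), the argument through Eq. (A2) is unchanged in $\mathbb C^{k+1}$. Write $e_1\cos\theta+e_2\sin\theta=i\alpha e_0+f$, with $\alpha$ real and $\langle e_0,f\rangle=0$. The matrix

$$H=\alpha\,(2e_0e_0^\dagger-1)-ife_0^\dagger+ie_0f^\dagger$$

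is single-tone and has norm one. It satisfies $iHe_0=i\alpha e_0+f$ and $H^2e_0=e_0$. Hence $e^{i\gamma_*H}e_0=\psi$, and the bound is again attained.

### B. Derivation of the Modulation Sphere Form

Let $L$ be the real $2\times2$ matrix taking $(\cos\theta,\sin\theta)$ to $(\Re E-c,\Im E)$. Then

$$LL^T=\begin{pmatrix}A^2&M_2/2\\M_2/2&P^2\end{pmatrix}.$$

For $0<\gamma<\pi/2$, let $N$ be the $2\times3$ matrix whose first column is $(c/\cos\gamma,0)^T$ and whose other columns are those of $L/\sin\gamma$.

A circle of the form (A2) has shadow $E$ precisely when $N$ forms the first two rows of the real matrix $(e_0\;e_1\;e_2)$. In that case $NN^T\le1$. Conversely, if $NN^T\le1$, placing $N$ above $(1-N^TN)^{1/2}$ gives three orthonormal columns in $\mathbb R^5$. These define a circle of radius $\gamma$ with shadow $E$. Then $E$ is passive, and Eq. (A1) gives $\gamma_*\le\gamma$.

Appendix A supplies a circle of radius $\gamma_*$. So $\gamma_*$ is the least $\gamma$ with $NN^T\le1$, that is, with

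$$\begin{pmatrix}\sin^2\gamma-c^2\tan^2\gamma-A^2&-M_2/2\\-M_2/2&\sin^2\gamma-P^2\end{pmatrix}\ge0 . \tag{B1}$$

The case $\gamma=0$ is the unmodulated state. At $\gamma=\pi/2$ we must have $c=0$, and the first column of $N$ may be set to zero.

A real symmetric matrix $(m_{jk})$ of size two is positive semidefinite exactly when $m_{11}+m_{22}\ge[(m_{11}-m_{22})^2+4m_{12}^2]^{1/2}$. This turns Eq. (B1) into Eq. (7). Both diagonal entries are nondecreasing in $\gamma$ while $\cos^2\gamma\ge c$, which gives the description of the reachable set.

For $M_2=0$, Eq. (B1) separates into $P\le\sin\gamma$ and $c^2/\cos^2\gamma+A^2/\sin^2\gamma\le1$. Substituting $c=\cos\gamma\cos\beta$ and $A=\sin\gamma\sin\beta$ solves the second condition and gives Table I. The small-signal entries follow by replacing $\sin\gamma$ and $\tan\gamma$ with $\gamma$.

### C. Derivation of the Worst-Case Depth

*Factorisation [8,9].* For passive $E$ of degree $d$, Fejér–Riesz gives $F$ of degree $d$ such that $\psi=(E,F)$ has unit norm. The highest and lowest Fourier coefficients of $\psi$ are orthogonal, because their inner product is the top coefficient of $|\psi|^2$.

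Choose a rank-one projector $\Pi$ that fixes the highest coefficient and annihilates the lowest. Multiplication by $z^{-1/2}\Pi+z^{1/2}(1-\Pi)$ lowers the degree by one half. After $2d$ such steps we obtain

$$\psi=\prod_{j=1}^{2d}e^{i\theta\,\mathbf n_j\cdot\boldsymbol\Sigma/2}\;u=G_d\cdots G_1u . \tag{C1}$$

Here the $\mathbf n_j$ are unit vectors, and each $G_n$ is the product of two consecutive factors. Each $G_n$ is therefore a unitary of degree one.

Apart from static factors, $G_n=\Delta W\Delta$ with $\Delta=e^{i\theta Z/2}$ and $W$ a constant unitary. Use the Euler decomposition $XW=\Lambda_1R_\gamma(0)\Lambda_2$, with $\Lambda_{1,2}$ diagonal unitaries and $\gamma\in[0,\pi/2]$. Since $\Delta=X\Delta^{-1}X$ and $R_\gamma(\theta)=\Delta^{-1}R_\gamma(0)\Delta$, we find

$$\Delta W\Delta=X\Lambda_1R_\gamma(\theta)\Lambda_2.$$

So $d$ rotating wave plates produce $E$.

*Upper bound.* Take $d+1$ paths, each with two polarisations. Let $\mathcal S(\theta)$ act on path $n$ as $G_n\cdots G_1$, and as the identity on path $0$. For an optimal control $\Omega(s)$ in Eq. (8), define

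$$iH_{\rm tot}=\mathcal S\,(1\otimes\Omega)\,\mathcal S^\dagger .$$

Its only nonzero blocks are $g_nG_n$ and $-g_nG_n^\dagger$, so $H_{\rm tot}$ has degree one. Assign its constant part to $H_0$. The remainder, $\frac12[H_{\rm tot}(\theta)-H_{\rm tot}(\theta+\pi)]$, is single-tone and has norm at most one.

The solution of Eq. (2) in path $n$ is $p_n(s)G_n\cdots G_1u$. At $s=T_d$ all the light is in path $d$, with Jones vector $(E,F)$.

*Lower bound.* Regard $\psi(s,\cdot)$ as a unit vector in the space of square-integrable periodic functions. Split it into orthogonal parts $\chi_0,\dots,\chi_d$. The part $\chi_0$ contains all harmonics $n\le0$, the part $\chi_d$ all $n\ge d$, and each other part one harmonic.

Put $p_n=\|\chi_n\|$ and $\hat\chi_n=\chi_n/p_n$, with $\hat\chi_n=0$ if $p_n=0$. Static elements leave every $p_n$ unchanged, whether or not they are frequency-selective. For almost every $s$,

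$$\dot p_n=\sum_m\Omega_{nm}p_m,\qquad\Omega_{nm}=\Re\langle\hat\chi_n,iH\hat\chi_m\rangle .$$

This matrix is real and antisymmetric. It is tridiagonal because a single tone changes the harmonic number by one. Its norm is at most $\max_\theta\|H\|$, since the nonzero $\hat\chi_n$ are orthonormal.

Initially $p_0=1$, and the output $z^d$ requires $p_d=1$. Using accumulated depth as the time variable gives a solution of Eq. (8). Hence $\Gamma\ge T_d$.

### D. Estimate of $T_d$

Put $\rho_n=p_n^2$ and $j_n=2g_np_np_{n-1}$, so that $\dot\rho_n=j_n-j_{n+1}$. The symmetric tridiagonal matrix $J$ with off-diagonal entries $g_n$ is unitarily equivalent to $i\Omega$. The mean position $\sum n\rho_n$ has velocity $\langle p,Jp\rangle\le1$, so $T_d\ge d$.

For the upper bound we move a broad packet at nearly unit speed. Fix an even function $\Phi$ that is smooth and positive on $(-1,1)$ and equals $\max(1-|x|,0)^4$ for $|x|\ge\frac12$. For an integer $w\ge2$, let $\varphi(x)\propto\Phi(x/w)$ have unit integral. Let $I_-(y)$ and $I_+(y)$ be its integrals over $[y-\frac12,y]$ and $[y,y+\frac12]$. We claim that

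$$4I_-I_+\ge\nu^2\varphi^2\quad\text{everywhere, for some }\nu=1-O(w^{-2}). \tag{D1}$$

For $|y|\le3w/4$, Taylor's theorem gives $2I_\pm=\varphi\pm\varphi'/4+O(\varphi/w^2)$ with $\varphi'=O(\varphi/w)$, which suffices.

For $3w/4<|y|<w$, put $t=w-|y|$ and $h=\frac12$, and rescale so that $\varphi=t^4$.

- If $t\ge h$, direct integration gives $4I_-I_+=t^8+h^4(10t^4-5t^2h^2+h^4)/25\ge t^8$.
- If $t<h$, one integral is $t^5/5$ and the other is at least $26t^3h^2/5$, so again $4I_-I_+\ge t^8$.

This proves the claim.

Now let $y_n=n-\frac12-w-\nu s$, and set

$$\rho_n=I_+(y_n)+I_-(y_{n+1}),\qquad j_n=\nu\varphi(y_n).$$

These satisfy the continuity equation. So $p_n=\sqrt{\rho_n}$ solves the chain equation with $g_n=j_n/(2p_np_{n-1})$, where $g_n=0$ if $j_n=0$. By Eq. (D1), any real vector $a$ obeys

$$2|g_na_{n-1}a_n|\le\frac{I_-(y_n)}{\rho_{n-1}}a_{n-1}^2+\frac{I_+(y_n)}{\rho_n}a_n^2$$

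whenever $g_n\ne0$. Summing over $n$ gives $\|J\|\le1$.

The initial packet occupies sites $0,\dots,2w$. It can be prepared from site $0$ by $2w$ successive two-site rotations, each taking time at most $\pi/2$. It is collected at site $d$ in the same way. Hence $T_d\le2\pi w+(d-2w)/\nu$, and $w=\lceil d^{1/3}\rceil$ gives the stated estimate.

### E. Derivation for Ordinary Crystals

*Part (a).* Expanding each crystal in its eigenvectors gives a finite sum

$$E=\sum_kC_k\exp(\mu_kz-\mu_k^*z^{-1}),$$

with distinct $\mu_k$ and nonzero $C_k$. If $E$ has finite degree, this sum equals a Laurent polynomial for all complex $z\ne0$.

Suppose some $\mu_k$ is nonzero, and take one of largest modulus. Along the ray $z=r\mu_k^*$, $r\to\infty$, its term grows exponentially and dominates all the others. This is impossible for a Laurent polynomial, so $E$ is constant.

*Part (b).* By Appendix C and the identity $R_\gamma=R_{\gamma/4}^4$, it suffices to approximate $4d$ plates with $\gamma\le\pi/8$. Put $x=\cos\theta$ and $y=\sin\theta$. Using $x^2+y^2=1$, multiplication verifies that

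$$R_\gamma=e^{i\alpha X}e^{i\beta Y}e^{i\alpha X},\qquad\alpha=\tfrac12\arctan(x\tan\gamma),\quad\beta=\arcsin(y\sin\gamma).$$

Each factor depends on only one drive quadrature. Up to static rotations it has the form $e^{ih(x)Z}$, where $h$ is real on the real axis and is analytic and uniformly bounded for complex $|x|\le2$.

We approximate such a factor by a windowed Taylor series, a standard device in quantum signal processing [9]. Below, $C$ denotes various absolute constants.

Set $\xi=\sin(\pi x/6)$, so that the working range is $|\xi|\le\frac12$. Since $|\arcsin\xi|\le\arcsin|\xi|$, the function $f(\xi)=e^{ih(x)}$ is analytic and uniformly bounded for $|\xi|\le\sqrt3/2$. Its Taylor polynomial $f_n$ of degree $n$ therefore satisfies

$$|f-f_n|\le C(\sqrt3/2)^n\ \text{ for }|\xi|\le\tfrac34,\qquad|f_n|\le C(2/\sqrt3)^n\ \text{ for }|\xi|\le1 .$$

For real $|\xi|\le1$, let $W(\xi)$ be the probability that at most $40\%$ of $8n$ independent trials succeed, each with probability $\xi^2$. This is a polynomial of degree at most $16n$. Hoeffding's inequality gives $1-W\le e^{-0.36n}$ for $|\xi|\le\frac12$, and $W\le e^{-0.36n}$ for $|\xi|\ge\frac34$.

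Hence $Q=f_nW/(1+Ce^{-n/8})$, for suitable $C$, has modulus at most one on $[-1,1]$. It lies within $Ce^{-n/8}$ of $f$ on the working range.

As a function of the angle $\pi x/6$, $Q$ is a passive waveform of degree $17n$. By Eq. (C1), it is the upper left entry of a matrix $U\in SU(2)$ composed of $34n$ crystals $e^{i\pi xZ/12}$ and static plates. For matrices in $SU(2)$,

$$\|U-e^{ihZ}\|^2=2-2\Re\{e^{-ih}Q\}\le2|Q-f|\le Ce^{-n/8}.$$

The errors of the $12d$ unitary factors add to at most $Cde^{-n/16}$. Taking $n=O(\log(2d/\varepsilon))$ completes the proof.
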